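# Ménard's algorithm computes torsion-free quotients: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ménard proved that an explicit sequence of mutations and deletions turns the standard cluster-tilting module $V$ of the category $\mathcal C_w$ into a seed of Leclerc's category $\mathcal C_{v,w}$. We give a short homological proof. Each mutation is recognised by one non-split exact sequence between torsion-free quotients of summands of $V$, and no quiver is ever computed. The proof also identifies the output with Leclerc's module, and it works in every symmetric Kac–Moody type.

## 1. The theorem

### Setting

Let $\Lambda$ be the complex preprojective algebra of a finite connected quiver without oriented cycles. Let $W$ be its Weyl group, with Bruhat order $\le$. Ménard treats the Dynkin case, and the reader may assume that case throughout.

The simple module at a vertex $j$ is $S_j$, and its injective envelope is $Q_j$. Outside Dynkin type $Q_j$ is infinite-dimensional, but all categories below consist of finite-dimensional nilpotent modules.

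Write $X\perp Y$ if $\operatorname{Ext}^1_\Lambda(X,Y)=0$. This relation is symmetric. A module $X$ in an extension-closed category $\mathcal C$ is

- *rigid* if $X\perp X$;
- *projective in $\mathcal C$* if $X\perp\mathcal C$;
- *cluster-tilting* if $\{Z\in\mathcal C: Z\perp X\}=\operatorname{add}X$.

Cluster-tilting modules are maximal rigid. The *quiver* of a basic cluster-tilting module is the quiver of its endomorphism algebra. As in [M, §2.2], it is considered up to arrows between two summands that are projective in $\mathcal C$.

For a word $\mathbf u=(j_1,\dots,j_t)$ and a module $X$, define $0=X_0\subseteq\dots\subseteq X_t=:\operatorname{soc}_{\mathbf u}X$ by letting $X_a/X_{a-1}$ be the $S_{j_a}$-isotypic part of the socle of $X/X_{a-1}$. If $u=s_{j_1}\cdots s_{j_t}$ is reduced, put
$$Q_j^u=\operatorname{soc}_{\mathbf u}Q_j,\qquad \mathcal C_u=\operatorname{Fac}\Big(\bigoplus_j Q_j^u\Big).$$
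The category $\mathcal C_u$ is a torsion class. Let $\mathcal C^u$ be its torsion-free class, $t_uX$ the largest submodule of $X$ in $\mathcal C_u$, and $f_uX=X/t_uX$. Put $\mathcal C_{u,x}=\mathcal C^u\cap\mathcal C_x$. In Dynkin type these are the categories of [L, §3.2].

### The algorithm

Fix $v\le w$ and a reduced word $[i_\ell,\dots,i_1]$ for $w$. Put
$$w_k=s_{i_k}\cdots s_{i_1},\qquad V_k=Q_{i_k}^{w_k},\qquad V=V_1\oplus\dots\oplus V_\ell .$$
The index $k$ has *colour* $i_k$. Let $n_j$ be the number of indices of colour $j$. Write $(j,b)$ for the $b$-th smallest of them, with $(j,0)=0$. Indices also serve as vertices, and a mutated summand keeps its vertex.

Let $p_1<\dots<p_d$ be the positions of the rightmost reduced subword for $v$, and put $v_m=s_{i_{p_m}}\cdots s_{i_{p_1}}$. These positions are given by the usual greedy rule [MR, Lemma 3.5]:

> Read $k=1,\dots,\ell$ in turn. If $r$ positions have been selected so far, select $k$ exactly when $vv_r^{-1}s_{i_k}<vv_r^{-1}$.

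For $1\le m\le d$ let $i=i_{p_m}$. Among the indices $\le p_m$ of colour $i$, let $\gamma_m$ be the number of selected ones and $\beta_m$ the number of unselected ones. Thus $p_m=(i,\beta_m+\gamma_m)$.

Start with $R_0=V$. Ménard [M, §§6.2–6.3] gives two rules for passing from $R_{m-1}$ to $R_m$ by mutations in $\mathcal C_w$.

- The explicit rule $\tilde\mu_m$, due to Schröer, mutates at $(i,b)$ for $\beta_m<b\le n_i-\gamma_m$, in increasing order.
- The recursive rule $\hat\mu_m$ mutates, in increasing order, at the vertices $\le(i,n_i-\gamma_m)$ whose summand $X$ in $R_{m-1}$ has $\Delta_m(X)\ne0$. Here $\Delta_m$ is the $m$-th coordinate of the $\Delta_{\dot v}$-vector, recalled in §2.

Finally, delete the summands of $R_d$ at the vertices
$$\delta_m=(i_{p_m},\,n_{i_{p_m}}-\gamma_m+1),\qquad 1\le m\le d.$$
In each colour these are the last vertices, as many as there are selected positions of that colour. Call the remaining module $T$. This is Ménard's $\mu_\bullet(V_{\bar w})$.

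**Theorem.**

1. *All the prescribed mutations are defined, and $\hat\mu_m=\tilde\mu_m$ for every $m$.*
2. *$T$ is a basic cluster-tilting, hence maximal rigid, module of $\mathcal C_{v,w}$. Moreover $\operatorname{add}T=\operatorname{add}f_vV$.*
3. *The quiver of $T$ is obtained from that of $R_d$ by removing the deleted vertices and the arrows incident to them. An indecomposable summand of $T$ is projective in $\mathcal C_{v,w}$ if and only if it is projective in $\mathcal C_w$ or adjacent to a deleted vertex.*

### Previous work and what is new

In Dynkin type, the first sentences of (2) and (3) form Ménard's main theorem [M, §6.4]. The equality of the two rules is in [M, §8.1]. His proof computes the initial $\Delta$-vectors using Mirković–Vilonen polytopes. It then follows these vectors and the quiver through a double induction with eight local configurations. It concludes with Leclerc's count of the summands of a maximal rigid module.

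Leclerc [L] had shown that $f_vV$ is cluster-tilting in $\mathcal C_{v,w}$. Cao and Keller [CK] recorded the expectation that Leclerc's and Ménard's modules agree. Geometric interpretations of the mutation sequence appear in [CG+, §10] and [BY].

The closest alternative treatment I know is Bi's [Bi1, Bi2]. It uses quiver Hecke algebras and the monoidal categorification of [KKKO]. In [Bi2], Bi labels the surviving vertices by the unselected positions and realises the variables as factors of determinantial modules, in symmetric Kac–Moody type. He also identifies Ménard's seed with Leclerc's in Dynkin type. The same labelling is used below, and I do not claim that identification as new.

What is new is the proof, which consists of four short lemmas and an induction on $m$. Its only inputs are the basic facts about $\mathcal C_w$ listed in §2, all of which predate $\mathcal C_{v,w}$. It needs no description of the initial or intermediate quivers, no mutation rule for $\Delta$-vectors, and no polytopes, cluster characters or quiver Hecke algebras. Leclerc's cluster-tilting theorem for $f_vV$ and his count $\ell(w)-\ell(v)$ of its summands are consequences rather than inputs. To my knowledge, the statement for preprojective algebras outside Dynkin type is also new.

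Three ideas are borrowed. Lemma 1(b) is known (see [L, Proposition 3.12]), and its proof is that of Mukai's lemma [Mu]. The link between extremal subwords and preprojective algebras in Lemma 3 is in the spirit of [ORT]. Sequence (6) extends the determinantal exchange sequences of [GLS2, §13].

## 2. Standard facts

**(F1)** There is a bifunctorial duality between $\operatorname{Ext}^1(X,Y)$ and $\operatorname{Ext}^1(Y,X)$ [GLS1]. The defining presentation of $\Lambda$ gives an exact sequence
$$0\to S_i\to Q_i\to\bigoplus_{j\sim i}Q_j\to Q_i,$$
where the sum has one term for each edge at $i$.

**(F2)** [BIRS; GLS2, §§2.4, 9] The module $Q_j^u$ depends only on $u$ and has dimension vector $\varpi_j-u^{-1}\varpi_j$. The category $\mathcal C_u$ is extension-closed, and $Q_j^u$ is projective in it.

**(F3)** [GLS2, Lemma 10.2; AIRT, §2] If $s_iu>u$, then $\mathcal C_u\subseteq\mathcal C_{s_iu}$, the *layer* $M=Q_i^{s_iu}/Q_i^u$ is indecomposable, and $\mathcal C_{u,s_iu}=\operatorname{add}M$. By (F2), $M$ has dimension vector $u^{-1}\alpha_i$.

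**(F4)** [BIRS; GLS2, §2] The module $V$ is basic and cluster-tilting in $\mathcal C_w$, with indecomposable summands $V_k$. A rigid module in $\mathcal C_w$ is cluster-tilting exactly when it has $\ell$ non-isomorphic indecomposable summands.

Let $R=X\oplus\bar R$ be basic and cluster-tilting in $\mathcal C_w$, with $X$ indecomposable and non-projective. There is a unique indecomposable $X^*\not\cong X$ such that $X^*\oplus\bar R$ is cluster-tilting. This is the *mutation* of $R$ at $X$, and it changes the quiver by Fomin–Zelevinsky mutation. There are exact sequences
$$0\to X\to B\to X^*\to0,\qquad 0\to X^*\to B'\to X\to0 \tag{1}$$
with $B,B'\in\operatorname{add}\bar R$. The maps $X\to B$ and $B'\to X$ are minimal left and right almost split in $\operatorname{add}R$. So the summands of $B$ and $B'$ list the arrows at $X$.

We record some immediate consequences. The submodule $\operatorname{soc}_{\mathbf u}X$ is the part of $X$ killed by a product of the annihilators of the $S_{j_a}$. Hence $\operatorname{soc}_{\mathbf u}$ is a left exact subfunctor of the identity, and it can only grow when letters are inserted in $\mathbf u$. It is the identity on $\mathcal C_u$. Therefore
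$$u\le x\quad\Longrightarrow\quad Q_j^u\subseteq Q_j^x\ \text{ and }\ f_uQ_j^x=Q_j^x/Q_j^u. \tag{2}$$
Since $Q_j$ has socle $S_j$, we also have
$$Q_j^{s_iu}=Q_j^u\qquad(j\ne i). \tag{3}$$
By (F3), the classes $\mathcal C_{w_k}$ increase with $k$ and the classes $\mathcal C_{v_m}$ increase with $m$. In particular $f_{v_m}f_{v_r}=f_{v_m}$ for $r\le m$.

The $\Delta_{\dot v}$-vector of $X$ lists the multiplicities in the filtration of $X$ by the layers of a reduced word extending that of $v$. By (F3), the first terms of this filtration are $t_{v_1}X\subseteq\dots\subseteq t_{v_d}X$. So $\Delta_m(X)$ is the number of copies of the $m$-th layer in $t_{v_m}X/t_{v_{m-1}}X$. We take this as the definition outside Dynkin type. All we need is
$$\Delta_m(X)=0\iff f_{v_{m-1}}X\in\mathcal C^{v_m}. \tag{4}$$

## 3. Four lemmas

**Lemma 1.** *Let $u,x\in W$.*

*(a) The module $f_uQ_j^x$ is projective in $\mathcal C_{u,x}$.*

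*(b) If $E$ is rigid, so is $f_uE$.*

*Proof.* For any module $E$, let $\pi\colon E\to F=f_uE$ be the projection. If $Y\in\mathcal C^u$, then $\operatorname{Hom}(t_uE,Y)=0$, so
$$\pi^*\colon\operatorname{Ext}^1(F,Y)\to\operatorname{Ext}^1(E,Y)$$
is injective. Together with (F2), this gives (a).

For (b), take $Y=F$ and dualise by (F1). The map $\pi_*\colon\operatorname{Ext}^1(F,E)\to\operatorname{Ext}^1(F,F)$ is then surjective. Since $E$ is rigid, every class in $\operatorname{Ext}^1(F,E)$ is the pushout of $0\to t_uE\to E\to F\to0$ along some $g\colon t_uE\to E$. But $\pi g=0$, so $\pi_*=0$. ∎

**Lemma 2.** *Let $X\oplus\bar R$ be basic and cluster-tilting in $\mathcal C_w$, with $X$ indecomposable. Let $Z\in\mathcal C_w$ be rigid, with $Z\perp\bar R$ and $Z\not\perp X$. Then $X$ can be mutated, and $X^*$ is a summand of $Z$.*

*Proof.* Choose an indecomposable summand $Z_0$ of $Z$ with $Z_0\not\perp X$. Then $X$ is not projective, and $Z_0\notin\operatorname{add}(X\oplus\bar R)$. The rigid module $Z_0\oplus\bar R$ has $\ell$ non-isomorphic indecomposable summands. So $Z_0\cong X^*$ by (F4). ∎

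For the next two lemmas, fix $1\le m\le d$ and write
$$p=p_m,\quad i=i_p,\quad u=v_{m-1},\quad u'=v_m=s_iu,$$
$$M=Q_i^{u'}/Q_i^u,\qquad U_k=f_uV_k,\qquad U_k'=f_{u'}V_k=f_{u'}U_k .$$
Note that $u\le w_{p-1}$ and $u'\le w_p$. The next lemma is the only place where we use that the subword is rightmost.

**Lemma 3.** $\mathcal C_{u,w_{p-1}}\subseteq\mathcal C^{u'}$.

*Proof.* We first show that $Q_i^{u'}\not\subseteq Q_i^{w_{p-1}}$. Let $\mathcal E_jX$ be the smallest submodule of $X$ with quotient in $\operatorname{add}S_j$. The operation $\mathcal E_j$ preserves inclusions. We claim that
$$ys_j>y\quad\Longrightarrow\quad \mathcal E_jQ_i^{ys_j}=\mathcal E_jQ_i^y=Q_i^y .$$

Suppose $S_j\in\mathcal C_y$. In a reduced word for $y$, take the shortest right factor $s_hz$ with $S_j\in\mathcal C_{s_hz}$. Being simple and outside $\mathcal C_z$, the module $S_j$ lies in $\mathcal C^z$. Then (F3) gives $\alpha_j=z^{-1}\alpha_h$, so $s_hz=zs_j$ and $ys_j<y$.

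So if $ys_j>y$, then $Q_i^y$ has no quotient $S_j$, that is, $\mathcal E_jQ_i^y=Q_i^y$. Also $Q_i^{ys_j}/Q_i^y\in\operatorname{add}S_j$ by definition. The claim follows.

Thus $\mathcal E_j$ removes $s_j$ from the right of the exponent when $s_j$ is a right descent, and otherwise does nothing. Apply $\mathcal E_{i_1},\dots,\mathcal E_{i_{p-1}}$ in turn. The module $Q_i^{w_{p-1}}$ becomes $0$. The exponent of $Q_i^{u'}$ loses exactly the letters in positions $p_1,\dots,p_{m-1}$. Indeed, an unselected letter is not a right descent of the current $vv_r^{-1}$, so it is not one of its right factor $u'v_r^{-1}$. Hence $Q_i^{u'}$ becomes $Q_i^{s_i}=S_i\neq0$. This proves the non-inclusion.

Now let $X\in\mathcal C_{u,w_{p-1}}$ and suppose $t_{u'}X\ne0$. By (F3) there is a surjection
$$t_{u'}X\twoheadrightarrow M\subseteq Q_i^{w_p}/Q_i^u=U_p .$$
By Lemma 1(a), $f_{u'}X\perp U_p$, so this map extends to $X\to U_p$. Since $X\in\mathcal C_{w_{p-1}}$, its composite with
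$$U_p\twoheadrightarrow Q_i^{w_p}/Q_i^{w_{p-1}}\in\mathcal C^{w_{p-1}}$$
is zero. Hence $Q_i^{u'}\subseteq Q_i^{w_{p-1}}$, a contradiction. ∎

Let $p=k_0<k_1<\dots<k_N$ be the indices $\ge p$ of colour $i$. Thus $N=n_i-\beta_m-\gamma_m$.

**Lemma 4.**

*(a) If $k\notin\{k_0,\dots,k_N\}$, then $U_k=U_k'\in\mathcal C^{u'}$.*

*(b) For $0\le a\le N$ we have $U_{k_a}=Y_a\oplus C_a$, where $Y_a\notin\mathcal C^{u'}$ is indecomposable and $C_a\in\mathcal C^{u'}$.*

*(c) For $1\le a\le N$ we have $U'_{k_a}\perp Y_b$ for all $b\ge a$, and $U'_{k_a}\not\perp Y_{a-1}$. In particular, $Y_0,\dots,Y_N$ are pairwise non-isomorphic.*

*Proof.* By (2) and (3),
$$f_uQ_j^x=Q_j^x/Q_j^u=Q_j^x/Q_j^{u'}\in\mathcal C^{u'}\qquad(j\ne i,\ u'\le x). \tag{5}$$

(a) Use Lemma 3 if $k<p$, and (5) if $k>p$.

(b) By (2), $U_{k_a}$ contains $M\in\mathcal C_{u'}$ with quotient $U'_{k_a}\in\mathcal C^{u'}$. So $t_{u'}U_{k_a}=M$ is indecomposable. As $t_{u'}$ is additive, it is nonzero on exactly one term of an indecomposable decomposition of $U_{k_a}$.

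(c) For $b\ge a$, the module $U'_{k_a}$ lies in $\mathcal C_{u,w_{k_b}}$, in which $U_{k_b}$ is projective by Lemma 1(a). This gives the first assertion.

For the second, let $y\in W$ satisfy $s_iy>y$, and let $\mathbf y$ be a reduced word for $y$. Apply the left exact functor $\operatorname{soc}_{\mathbf y}$ to the sequence $0\to Q_i/S_i\to\bigoplus_{j\sim i}Q_j\to Q_i$ from (F1). We obtain
$$0\to Q_i^{s_iy}/S_i\to\bigoplus_{j\sim i}Q_j^y\to Q_i^y\to0 .$$
The last map is onto because, by (F2), the dimension vectors of the outer terms add up to that of the middle term:
$$(1-y^{-1})(2\varpi_i-\alpha_i)=\sum_{j\sim i}(1-y^{-1})\varpi_j .$$

Put $x=w_{k_a-1}$. Then $u'\le x$, $s_ix=w_{k_a}$, and $Q_i^x=V_{k_{a-1}}$ by (3). The exact sequence for $y=u$ is a subcomplex of the one for $y=x$. By (2), the quotient is an exact sequence
$$0\to U'_{k_a}\to\bigoplus_{j\sim i}Q_j^x/Q_j^u\to U_{k_{a-1}}\to0. \tag{6}$$
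Its middle term lies in $\mathcal C^{u'}$ by (5), and its right term does not by (b). So (6) does not split, and $U'_{k_a}\not\perp Y_{a-1}\oplus C_{a-1}$.

Both $U'_{k_a}$ and $C_{a-1}=f_{u'}C_{a-1}$ are summands of $f_{u'}V$, which is rigid by Lemma 1(b). Hence $U'_{k_a}\not\perp Y_{a-1}$. ∎

## 4. Proof of the theorem

Put $K_m=\{1,\dots,\ell\}\setminus\{p_1,\dots,p_m\}$. We prove by induction on $m$ that the first $m$ steps are defined, that the two rules agree on them, and that the summands of $R_m$ are as follows.

> **(A$_m$)** For $r\le m$, the vertex $\delta_r$ carries a summand $D_r$ of $f_{v_{r-1}}Q^w_{i_{p_r}}$, and $D_r\notin\mathcal C^{v_r}$.
>
> **(B$_m$)** The other vertices carry modules $X_k$, $k\in K_m$, where $X_k$ is a summand of $f_{v_m}V_k$. If $k$ is the $b$-th smallest element of $K_m$ of colour $j$, then $X_k$ sits at $(j,b)$.

For $m=0$, take $X_k=V_k$.

### What the invariant implies

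Assume (A$_m$) and (B$_m$), and put $T_m=\bigoplus_{k\in K_m}X_k$. This is a basic rigid module in $\mathcal C_{v_m,w}$. By (A$_m$) and Lemma 1(a),
$$D_r\perp\mathcal C_{v_m,w}\quad\text{and}\quad D_r\notin\mathcal C^{v_m}\qquad(r\le m). \tag{7}$$
If $Z\in\mathcal C_{v_m,w}$ and $Z\perp T_m$, then $Z\perp R_m$. So $Z\in\operatorname{add}R_m$, and then $Z\in\operatorname{add}T_m$ by (7). By (B$_m$) and Lemma 1(b), this applies to $Z=f_{v_m}V$. Hence
$$T_m\text{ is cluster-tilting in }\mathcal C_{v_m,w},\qquad \operatorname{add}T_m=\operatorname{add}f_{v_m}V. \tag{8}$$

### The inductive step

Assume the invariant for $m-1$, and use the notation of Lemma 4.

*Locating the $Y_a$.* By (8) for $m-1$, each $Y_a$ is one of the $X_k$. By Lemma 4(a), only $X_{k_0},\dots,X_{k_N}$ can lie outside $\mathcal C^{u'}$. The $N+1$ modules $Y_a$ are pairwise non-isomorphic, so all of $X_{k_0},\dots,X_{k_N}$ do lie outside $\mathcal C^{u'}$. Since $X_{k_a}$ is a summand of $U_{k_a}$, Lemma 4(b) gives $X_{k_a}\cong Y_a$.

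By (B$_{m-1}$), $Y_a$ sits at $(i,\beta_m+a+1)$. So $\tilde\mu_m$ mutates $Y_0,\dots,Y_{N-1}$ in this order, and $Y_N$ sits at $\delta_m$.

*The two rules agree.* By (4), the $X_k$ with $\Delta_m\ne0$ are exactly the $Y_a$. A module $D_r$ at a vertex of colour $j\ne i$ has $\Delta_m(D_r)=0$, by (5) with $x=w$. The $D_r$ of colour $i$, and $Y_N$, sit beyond $(i,n_i-\gamma_m)$. Hence $\hat\mu_m=\tilde\mu_m$.

*The mutations.* We claim that for $a=1,\dots,N$, the $a$-th mutation replaces $Y_{a-1}$ by a summand $X'_{k_a}$ of $U'_{k_a}$. Suppose this holds for the earlier mutations. The current summands other than $Y_{a-1}$ are of three kinds, and the rigid module $U'_{k_a}$ is orthogonal to each:

- the $D_r$ with $r<m$, by (7);
- the $X'_{k_b}$ with $1\le b<a$ and the $X_k$ with $k\notin\{k_0,\dots,k_N\}$, because they are summands of the rigid module $f_{u'}V$ (Lemma 4(a));
- the $Y_b$ with $b\ge a$, by Lemma 4(c).

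Since $U'_{k_a}\not\perp Y_{a-1}$, Lemma 2 proves the claim.

Now $K_m=K_{m-1}\setminus\{k_0\}$, and $X'_{k_a}$ sits at $(i,\beta_m+a)$. With Lemma 4(a), this gives (B$_m$). Finally, $D_m:=Y_N$ lies outside $\mathcal C^{u'}$. It is a summand of $U_{k_N}$, which equals $f_uQ_i^w$ by (3). This gives (A$_m$) and completes the induction.

As $T=T_d$, parts (1) and (2) of the theorem follow from the induction and (8).

### The quiver

Write $T=X\oplus\bar T$ with $X$ indecomposable, and put $D=D_1\oplus\dots\oplus D_d$.

Suppose $X$ is not projective in $\mathcal C_{v,w}$. Then it is not projective in $\mathcal C_w$, so it has exchange sequences (1) with respect to $R_d=T\oplus D$. Since $X\in\mathcal C^v$, we have $t_vB'\subseteq X^*$. This yields an exact sequence
$$0\to f_vX^*\to f_vB'\to X\to0 .$$
Here $f_vB'\in\operatorname{add}(\bar T\oplus f_vD)$, and $f_vD$ is projective in $\mathcal C_{v,w}$ by (A$_d$) and Lemma 1(a). So $X$ is not a summand of $f_vB'$, and therefore $f_vX^*\not\perp X$.

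On the other hand, $f_vX^*\oplus\bar T=f_v(X^*\oplus\bar T)$ is rigid by Lemma 1(b), and $f_vX^*\perp D$ by (7). By Lemma 2, $X^*$ is a summand of $f_vX^*$, so $X^*\in\mathcal C^v$. The extensions $B$ and $B'$ then lie in $\mathcal C^v$, and so in $\operatorname{add}T$ by (7).

The minimal almost split maps $X\to B$ and $B'\to X$ of $\operatorname{add}R_d$ thus lie in the full subcategory $\operatorname{add}T$, where they remain minimal almost split. Hence $X$ has the same arrows in the quivers of $T$ and $R_d$, and it is adjacent to no deleted vertex. This accounts for every arrow with an endpoint that is not projective in $\mathcal C_{v,w}$. It proves the first sentence of part (3) and the "if" direction of the second.

Conversely, suppose $X$ is not projective in $\mathcal C_w$ and is adjacent to no deleted vertex. Then $X^*\subseteq B'\in\operatorname{add}T$, so $X^*\in\mathcal C_{v,w}$. The sequences (1) do not split, so $X$ is not projective in $\mathcal C_{v,w}$. ∎

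## 5. An example

Ménard's worked example [M, Appendix B] has type $A_5$, word $[1,3,2,4,3,2,4,5,4,3,2,1,2]$, and selected positions $1,2,4,6,7,8$. By (B$_6$), the surviving vertices $1,2,3,4,5,7,9$ carry summands of $f_vV_k$ for $k=3,13,11,9,5,10,12$, respectively.

The first three of these quotients are $V_3/V_1$, $V_{13}/V_2$ and $V_{11}/V_8$. They are uniserial, with composition factors $(1)$, $(5,4,3)$ and $(5,4)$ from top to socle. These are the modules that Ménard finds at vertices $1,2,3$ by carrying out the mutations.

## References

- **[AIRT]** C. Amiot, O. Iyama, I. Reiten, G. Todorov, *Preprojective algebras and c-sortable words*, Proc. London Math. Soc. 104 (2012).
- **[BY]** H. Bao, J. Y. Ye, *Upper cluster structure on Kac–Moody Richardson varieties*, arXiv:2506.10382.
- **[Bi1]** Y. Bi, *Monoidal categorification of open Richardson varieties*, arXiv:2409.04715.
- **[Bi2]** Y. Bi, *Monoidal categories associated with Kac–Moody open Richardson varieties in symmetric type*, arXiv:2606.05184.
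- **[BIRS]** A. Buan, O. Iyama, I. Reiten, J. Scott, *Cluster structures for 2-Calabi–Yau categories and unipotent groups*, Compos. Math. 145 (2009).
- **[CK]** P. Cao, B. Keller, *On Leclerc's conjectural cluster structures for open Richardson varieties*, arXiv:2207.10184.
- **[CG+]** R. Casals, E. Gorsky, M. Gorsky, I. Le, L. Shen, J. Simental, *Cluster structures on braid varieties*, J. Amer. Math. Soc. 38 (2025).
- **[GLS1]** C. Geiss, B. Leclerc, J. Schröer, *Semicanonical bases and preprojective algebras II: a multiplication formula*, Compos. Math. 143 (2007).
- **[GLS2]** C. Geiss, B. Leclerc, J. Schröer, *Kac–Moody groups and cluster algebras*, Adv. Math. 228 (2011).
- **[KKKO]** S.-J. Kang, M. Kashiwara, M. Kim, S.-j. Oh, *Monoidal categorification of cluster algebras*, J. Amer. Math. Soc. 31 (2018).
- **[L]** B. Leclerc, *Cluster structures on strata of flag varieties*, Adv. Math. 300 (2016).
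- **[MR]** R. Marsh, K. Rietsch, *Parametrizations of flag varieties*, Represent. Theory 8 (2004).
- **[M]** E. Ménard, *Cluster algebras associated with open Richardson varieties: an algorithm to compute initial seeds*, arXiv:2201.10292.
- **[Mu]** S. Mukai, *On the moduli space of bundles on K3 surfaces I*, in *Vector bundles on algebraic varieties* (Bombay, 1984).
- **[ORT]** S. Oppermann, I. Reiten, H. Thomas, *Quotient closed subcategories of quiver representations*, Compos. Math. 151 (2015).
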